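\documentclass[aps,amsmath,amssymb,12pt]{revtex4}
\newcommand{\curl}{\mathop{\rm curl}\nolimits}
\newcommand{\bn}{\bar{\nabla}}
\newcommand{\dW}{{}^{*}W}
\newcommand{\dR}{{}^{*}\!R}
\newcommand{\cG}{{\cal G}}
\newcommand{\cT}{{\cal T}}

\begin{document}

\title{Chern-Simons Modified General Relativity:\\
All Killing charges and negative energy in AdS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find all ten Killing charges of Chern-Simons modified General Relativity,
for an arbitrary coupling function, about flat and Anti-de Sitter (AdS)
backgrounds. In AdS they are the moments of an exactly conserved boundary
stress tensor. For a spacelike embedding coordinate above a critical strength,
exact black holes of fixed area have energy unbounded below. The angular
momentum is fixed by the mass for stationary AdS solutions that obey a boundary
energy condition, and for all strongly asymptotically flat solutions. For the
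standard timelike coupling it vanishes in both cases.
\end{abstract}

\maketitle

\section{Introduction}

A Chern-Simons (CS) term can change the mass of a spacetime without changing
its metric. The familiar example is three dimensional Topologically Massive
Gravity (TMG) \cite{djt}. Its AdS black holes include those of Einstein's
theory, but their mass and angular momentum are mixed with each other, and at
strong coupling the mass can be negative \cite{dt2,mcl,lss}. Jackiw and Pi
\cite{jp} carried the CS term to four dimensional General Relativity (GR) by
multiplying the Pontryagin density with an external function $\theta$. It is
natural to ask what this does to the conserved charges.

Tekin \cite{tekin} took up the question for $\theta=t/\mu$, using the
background Killing method of \cite{ad,dt1}. He obtained surface integrals for
the mass in flat and AdS backgrounds and for the angular momentum in flat
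space. The angular momentum in AdS was left open. No solution was available on
which the CS term changes a charge, and no rotating solution was known.

General methods \cite{iw,bb} guarantee that surface integrals exist, but they
do not say when these have finite and conserved limits, or which values the
limits can take. The other explicit four dimensional results that we know of
concern a pseudotensor in flat space \cite{gh}, null infinity in the theory
with a dynamical scalar \cite{hzz}, and AdS with a $\theta$ that is constant
\cite{aamo} or vanishes at the boundary \cite{ss}. Closest to the effect found
below, Liu {\it et al.} \cite{losy} showed that a marginal CS scalar induces
an angular momentum density on a planar black brane. As for rotating
solutions, Konno {\it et al.} \cite{kmt} found an obstruction in stationary
axisymmetric perturbation theory about the Schwarzschild metric. Grumiller and
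Yunes \cite{gy} argued that spinning solutions might exist if stationarity or
axisymmetry is given up.

In this paper we give the charge of every background Killing vector for every
$\theta$, Eqs.~(\ref{charge}) and (\ref{FC}). In AdS we evaluate it in the
nonlinear theory for all $\theta$ that grow at most linearly with the radius
and have a smooth expansion at infinity. All ten charges are finite and
conserved, even if $\theta$ has no symmetry, Eqs.~(\ref{stress}) and
(\ref{Qboundary}). Two consequences follow. First, the energy is not bounded
below: for $\theta=\lambda r\cos\vartheta$ with $|\lambda|$ larger than the
AdS radius, there are exact black holes of arbitrarily negative energy,
Eq.~(\ref{negative}). Second, under hypotheses stated below, the angular
momentum is not an independent charge, Eqs.~(\ref{lockads}) and
(\ref{lockflat}). This needs no axisymmetry in AdS and no symmetry at all in
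flat space.

We begin by rewriting the field equations in terms of the Weyl tensor. We then
construct the charges and compare them with those of \cite{tekin}. After that
we treat AdS, and finally flat space.

\section{CS modified GR}

The signature is $(-,+,+,+)$, and
$[\nabla_\mu,\nabla_\nu]V^\lambda=R^\lambda{}_{\sigma\mu\nu}V^\sigma$,
$R_{\mu\nu}=R^\lambda{}_{\mu\lambda\nu}$. All $\epsilon$'s are tensors, with
$\epsilon^{0123}=1/\sqrt{-g}$, and
$\dR^{\mu\nu\alpha\beta}=\frac12\epsilon^{\alpha\beta\rho\sigma}
R^{\mu\nu}{}_{\rho\sigma}$. The action and the field equations are \cite{jp}
\begin{equation}
I=\frac{1}{16\pi G}\int d^4x\sqrt{-g}\Big(R-2\Lambda+\frac14\theta\,\dR R\Big),
\qquad \cG_{\mu\nu}+C_{\mu\nu}=8\pi G\,\tau_{\mu\nu}\,,
\label{eom}
\end{equation}
where $\dR R=\dR^\sigma{}_\tau{}^{\mu\nu}R^\tau{}_{\sigma\mu\nu}$,
$\cG_{\mu\nu}=G_{\mu\nu}+\Lambda g_{\mu\nu}$ and, with the embedding
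coordinate $v_\sigma=\partial_\sigma\theta$,
\begin{equation}
C^{\mu\nu}=-v_\sigma\,\epsilon^{\sigma\alpha\beta(\mu}\nabla_\alpha
R^{\nu)}{}_\beta-\nabla_\alpha v_\beta\,\dR^{(\mu|\alpha|\nu)\beta}\,.
\label{cotton}
\end{equation}
We assume that the matter tensor $\tau_{\mu\nu}$ vanishes near infinity. The
tensor $C^{\mu\nu}$ is traceless, and its divergence is a nonzero multiple of
$v^\nu\,\dR R$ \cite{jp}. The Pontryagin density depends only on the Weyl
tensor $W$ \cite{gy}. Hence a vacuum solution obeys
\begin{equation}
\dW^{\mu\nu\alpha\beta}W_{\mu\nu\alpha\beta}=0
\qquad\mbox{wherever } v\neq0\,.
\label{pont}
\end{equation}
For the same reason the $\theta$ term of the action is conformally invariant,
so at fixed $\theta$
\begin{equation}
C_{\mu\nu}[g]=\Omega^2\,C_{\mu\nu}[\Omega^2g]\,.
\label{conf}
\end{equation}

The two terms of (\ref{cotton}) are hard to integrate separately, so we
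combine them. The Bianchi identities
$\nabla_\beta\dR^{\mu\alpha\nu\beta}=0$ and
$\nabla_\tau R^\tau{}_{\mu\alpha\beta}=2\nabla_{[\alpha}R_{\beta]\mu}$ give
$C^{\mu\nu}=-\nabla_\alpha\nabla_\beta(\theta\,\dR^{(\mu|\alpha|\nu)\beta})$.
Now write
\begin{equation}
R_{\mu\nu\alpha\beta}=W_{\mu\nu\alpha\beta}+2g_{\mu[\alpha}S_{\beta]\nu}
-2g_{\nu[\alpha}S_{\beta]\mu}\,,\qquad
S_{\mu\nu}=\frac12\Big(R_{\mu\nu}-\frac16Rg_{\mu\nu}\Big),
\label{schouten}
\end{equation}
which implies
\begin{equation}
\dR^{(\mu|\alpha|\nu)\beta}=\dW^{(\mu|\alpha|\nu)\beta}
+S_\sigma{}^{(\mu}\epsilon^{\nu)\alpha\beta\sigma}\,.
\label{dualsplit}
\end{equation}
The last term is antisymmetric in $\alpha\beta$, so
$\nabla_\alpha\nabla_\beta$ acts on $\theta$ times it as a commutator. By the
cyclic identity the result is
$\theta S_{\rho\sigma}\dR^{(\mu|\rho|\nu)\sigma}
=\theta S_{\rho\sigma}\dW^{\mu\rho\nu\sigma}$. Therefore
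\begin{equation}
C^{\mu\nu}=-(\nabla_\alpha\nabla_\beta+S_{\alpha\beta})
Z^{(\mu|\alpha|\nu)\beta}\,,\qquad Z\equiv\theta\,\dW\,.
\label{bach}
\end{equation}
This is the operator that builds the Bach tensor, applied to a tensor $Z$ with
all the algebraic symmetries of $W$.

At a point where $W=0$ the symmetrization in (\ref{bach}) can be dropped, for
any $Z$ with these symmetries. Indeed
$Z^{\mu\alpha\nu\beta}-Z^{\nu\alpha\mu\beta}=Z^{\mu\nu\alpha\beta}$ and
$\nabla_\alpha\nabla_\beta Z^{\mu\nu\alpha\beta}
=-R^{[\mu}{}_{\rho\alpha\beta}Z^{\nu]\rho\alpha\beta}$, while at such a point
$R^{\mu}{}_{\rho\alpha\beta}Z^{\nu\rho\alpha\beta}
=2S_{\rho\beta}Z^{\nu\rho\mu\beta}$ is symmetric.

\section{Killing Charges}

Let $g=\bar g+h$, where $\bar g$ is flat or AdS, and let $\xi$ be a Killing
vector of $\bar g$. By (\ref{bach}), $\bar g$ is a vacuum for every $\theta$.
A label $L$ denotes the part linear in $h$. Following \cite{ad,dt1}, we seek
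antisymmetric tensors with
$\cG_L^{\mu\nu}\xi_\nu=\bn_\alpha F_E^{\mu\alpha}$ and
$C_L^{\mu\nu}\xi_\nu=\bn_\alpha F_C^{\mu\alpha}$, and define
\begin{equation}
Q(\xi)=\frac{1}{8\pi G}\oint_{S^2_\infty}dS_i\,\sqrt{-\bar g}\,
\big(F_E^{0i}+F_C^{0i}\big)\,.
\label{charge}
\end{equation}
As in \cite{tekin}, $E=Q(-\partial_t)$ and $J=Q(\partial_\phi)$. We write
$Q_E$, $E_E$, $J_E$ for the contributions of the known Einstein part
\cite{ad,dt1},
\begin{equation}
F_E^{\mu\alpha}=\xi_\nu\bn^{[\mu}h^{\alpha]\nu}+\xi^{[\mu}\bn^{\alpha]}h
+h^{\nu[\mu}\bn^{\alpha]}\xi_\nu-\xi^{[\mu}\bn_\nu h^{\alpha]\nu}
+\frac12h\,\bn^\mu\xi^\alpha\,.
\label{FE}
\end{equation}

The background Weyl tensor vanishes and $\bar S_{\mu\nu}$ is pure trace. So
(\ref{bach}) linearizes to
$C_L^{\mu\nu}=-\bn_\alpha\bn_\beta Z_L^{\mu\alpha\nu\beta}$, with
$Z_L=\theta\,\dW_L$. Moving the derivatives,
\[
\xi_\nu\bn_\alpha\bn_\beta Z_L^{\mu\alpha\nu\beta}
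=\bn_\alpha\big(\xi_\nu\bn_\beta Z_L^{\mu\alpha\nu\beta}
-Z_L^{\mu\beta\nu\alpha}\bn_\beta\xi_\nu\big)
+Z_L^{\mu\beta\nu\alpha}\bn_\alpha\bn_\beta\xi_\nu\,.
\]
The last term vanishes, since
$\bn_\alpha\bn_\beta\xi_\nu\propto\Lambda\,\bar g_{\alpha[\beta}\xi_{\nu]}$
and $Z_L$ is traceless. The cyclic identity and the Killing equation give
$2Z_L^{\mu\beta\nu\alpha}\bn_\beta\xi_\nu
=-Z_L^{\mu\alpha\nu\beta}\bn_\nu\xi_\beta$. We arrive at
\begin{equation}
F_C^{\mu\alpha}=-\xi_\nu\bn_\beta\big(\theta\,\dW_L^{\mu\alpha\nu\beta}\big)
-\frac12\,\theta\,\dW_L^{\mu\alpha\nu\beta}\,\bn_\nu\xi_\beta\,.
\label{FC}
\end{equation}
This holds for all ten Killing vectors, for any $\theta$ and in any
coordinates. It has the form of a Noether potential \cite{iw}. A curvature
form of the Einstein part was given in \cite{at}.

The charge does not depend on the choice of potential. Suppose two potentials,
local and linear in $h$, have the same divergence for all $h$. Multiply $h$ by
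a function equal to one near a given sphere and to zero near a smaller one.
Stokes' theorem then shows that the two fluxes through the given sphere agree.
In particular $Q$ is unchanged by a constant shift of $\theta$. It is also
invariant under $\delta h_{\mu\nu}=2\bn_{(\mu}\zeta_{\nu)}$. The tensors $W_L$
and $\cG_L$ are invariant because $\bar W=\bar\cG=0$. Thus $F_C$ is invariant
point by point, and the same cutoff argument, applied to $\zeta$, takes care
of $F_E$.

\bigskip
{\bf Linear coupling functions}

The construction of \cite{tekin} uses the two quantities
\begin{align}
\Xi^\beta&=v_\sigma\epsilon^{\sigma\nu\alpha\beta}\bn_\alpha\xi_\nu\,,
\label{Xi}\\
Y^{\mu\alpha}&=v_\sigma\xi_\nu\big(
\epsilon^{\sigma\mu\alpha\beta}\cG_L{}^\nu{}_\beta
+\epsilon^{\sigma\nu\alpha\beta}\cG_L{}^\mu{}_\beta
+\epsilon^{\sigma\mu\nu\beta}\cG_L{}^\alpha{}_\beta\big)\,,
\label{Y}
\end{align}
and it needs $\Xi$ to be a Killing vector. Let us see when this is so. The
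second derivative of $\xi$ drops out of $\bn_{(\rho}\Xi_{\beta)}$. What
remains is half the commutator of the symmetric matrix $\bn_\rho v_\sigma$
with $\epsilon^{\sigma\nu\alpha\beta}\bn_\alpha\xi_\nu$. At any point the
latter runs over all antisymmetric matrices as $\xi$ varies. Hence $\Xi$ is
Killing for every $\xi$ if and only if
\begin{equation}
\bn_\mu\bn_\nu\theta\propto\bar g_{\mu\nu}\,.
\label{linear}
\end{equation}
Linear functions in flat space satisfy (\ref{linear}). So do linear functions
of the five ambient coordinates of the AdS hyperboloid. The choice
$\theta=t/\mu$ in AdS does not, and there one needs (\ref{FC}).

When (\ref{linear}) holds, (\ref{cotton}) and (\ref{dualsplit}) give
$C_L^{\mu\nu}=-v_\sigma\epsilon^{\sigma\alpha\beta(\mu}\bn_\alpha
\cG_L{}^{\nu)}{}_\beta$. Take the divergence of (\ref{Y}). The terms with
$\bn v$ vanish, and those with $\bn\cG_L$ add up to
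$-2C_L^{\mu\nu}\xi_\nu$. Of the terms with $\bn\xi$, the first and third
cancel and the second is $\cG_L^{\mu\beta}\Xi_\beta$. So, for all $\xi$,
\begin{equation}
Q(\xi)=Q_E\Big(\xi+\frac12\Xi\Big)
-\frac{1}{16\pi G}\oint dS_i\sqrt{-\bar g}\,Y^{0i}\,,
\label{shift}
\end{equation}
which has the form of the mass formula of \cite{tekin}.

\bigskip
{\bf All ten charges in AdS}

We set the AdS radius $\ell=\sqrt{-3/\Lambda}$ to one and restore it in the
final formulas. Put $r=1/z-z/4$ in
$\bar g=-(1+r^2)dt^2+dr^2/(1+r^2)+r^2q$, where
$q=d\vartheta^2+\sin^2\!\vartheta\,d\phi^2$. We impose the standard boundary
conditions in Fefferman-Graham form \cite{hss},
\begin{equation}
\hat g\equiv z^2g=dz^2-\Big(1+\frac{z^2}{4}\Big)^2dt^2
+\Big(1-\frac{z^2}{4}\Big)^2q
+\Big(\frac23z^3e_{ab}+O(z^4)\Big)dx^adx^b\,,
\label{FG}
\end{equation}
and allow
\begin{equation}
\theta=\frac{f(x^a)}{z}+O(1)\,.
\label{thetafall}
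\end{equation}
Here $x^a=(t,\vartheta,\phi)$, and $\hat g$ and $z\theta$ are smooth at $z=0$.
The choice $\theta=t/\mu$ has $f=0$. [The gauge in (\ref{FG}) is no
restriction. Any smooth $z^2h_{\mu\nu}=O(z^3)$ is brought to it by a
coordinate change of order $z^4$. This leaves $f$ fixed, and alters $z^2h$ by
a gauge transformation plus $O(z^6)$ terms that do not contribute to
(\ref{charge}).]

Boundary indices are moved with $\gamma=-dt^2+q$, whose derivative is $D$. We
set $\epsilon^{abc}=\hat\epsilon^{zabc}|_{z=0}$, so that
$\epsilon^{t\vartheta\phi}=1/\sin\vartheta$ and
$\epsilon^{abc}\epsilon_{abd}=-2\delta^c_d$. For a symmetric traceless $u$ we
define $(\curl u)^{ab}=\epsilon^{cd(a}D_cu_d{}^{b)}$.

The conformal transformation of the Einstein tensor reads
$\cG_{\mu\nu}=\hat G_{\mu\nu}+\frac2z(\hat\nabla_\mu\hat\nabla_\nu z
-\hat g_{\mu\nu}\hat\nabla^2z)$. For (\ref{FG}) it gives
\begin{equation}
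\cG_{zz}=-2z\,e^a{}_a+O(z^2),\quad
\cG_{za}=z^2(D^be_{ab}-D_ae^b{}_b)+O(z^3),\quad
\cG_{ab}=O(z^2).
\label{Gfall}
\end{equation}
The trace of the field equations therefore forces $e^a{}_a=0$. The part of
$\hat R_{azbz}$ due to $e$ is $-2ze_{ab}+O(z^2)$, and the Codazzi equation
gives $\hat R_{cdaz}=2z^2D_{[c}e_{d]a}+O(z^3)$. With (\ref{schouten}) and
(\ref{dualsplit}) we get, to leading order,
\begin{equation}
\hat W_{azbz}=-z\,e_{ab}\,,\qquad
{}^*\hat W_{azbz}=-z^2(\curl e)_{ab}\,,\qquad
{}^*\hat W_{azbc}=z\,\epsilon_{bc}{}^de_{ad}\,.
\label{weyl}
\end{equation}
Thus $\hat Z=\theta\,{}^*\hat W$ is smooth at $z=0$. Christoffel symbols with
a $z$ index vanish there. Writing $c^{ab}=\epsilon^{acd}D_c(fe_d{}^b)$, we have
on the boundary
\begin{equation}
\hat Z^{zabz}=0\,,\qquad
\hat Z^{zabc}=-f\epsilon^{bcd}e_d{}^a\,,\qquad
\hat\nabla_\beta\hat Z^{zab\beta}=f(\curl e)^{ab}-c^{ba}\,.
\label{Zb}
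\end{equation}

Let us first extract a conservation law. Since $\hat W=0$ at $z=0$, we may use
(\ref{bach}) there without symmetrizing:
\[
\hat C^{zb}=D_a\big(c^{ba}-f(\curl e)^{ab}\big)
+f\epsilon^{bcd}\hat S_{ac}\,e_d{}^a\,.
\]
The boundary is totally geodesic, so its Riemann tensor is (\ref{schouten})
with $W=0$ and $S=\hat S$. Commuting derivatives then gives
\begin{equation}
D_ac^{ab}=\frac12\epsilon^{acd}R^b{}_{eac}[\gamma]\,fe_d{}^e
=f\epsilon^{bcd}\hat S_{ac}\,e_d{}^a\,.
\label{comm}
\end{equation}
Hence $\hat C^{zb}=D_a\big(c^{ab}+c^{ba}-f(\curl e)^{ab}\big)$. By
(\ref{conf}), $C_{zb}=z^2\hat C_{zb}$. The order $z^2$ of the exact field
equation $\cG_{zb}+C_{zb}=0$ is therefore
\begin{equation}
D_a\cT^{ab}=0\,,\qquad
8\pi G\,\cT\equiv e+2\curl(fe)-f\curl e\,.
\label{stress}
\end{equation}
The tensor $\cT$ is symmetric and traceless.

Next we evaluate (\ref{charge}). At $z=0$, $\xi$ is tangent to the boundary
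and is a conformal Killing vector of $\gamma$. To leading order
$\bn_zh_{ab}=2e_{ab}$, $\bn_ah_{zb}=\frac23e_{ab}$ and
$h_{ab}\bn_z\xi^b=-\frac23e_{ab}\xi^b$. The other terms of (\ref{FE}) fall
off faster, so $\sqrt{-\bar g}F_E^{za}\to\sqrt{-\gamma}\,e^{ab}\xi_b$. This is
the usual conformal charge \cite{adas}.

The density $\sqrt{-\bar g}F_C^{\mu\alpha}$ is conformally invariant. To see
this, multiply the metric by $e^{2\omega}$, keeping $\xi^\mu$ and
$Z_{\mu\alpha\nu}{}^\beta$ fixed. The first term of $F_{C\,\mu\alpha}$ changes
by $-Z_{\mu\alpha\nu}{}^\beta\xi^\nu\partial_\beta\omega$ and the second by the
opposite amount. We may thus compute with $z^2\bar g$. The linearized and exact
Weyl tensors differ by $O(z^4)$, so (\ref{Zb}) applies:
\begin{equation}
\sqrt{-\bar g}F_C^{za}\to\sqrt{-\gamma}\Big[
\big(c^{ba}-f(\curl e)^{ab}\big)\xi_b
+\frac12f\epsilon^{bcd}e_d{}^aD_b\xi_c\Big].
\label{FCb}
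\end{equation}
Write $D_b\xi_c=\epsilon_{bcd}w^d+\frac13\gamma_{bc}D_d\xi^d$. The last term
of (\ref{FCb}) is then $-fe^{ab}w_b$. Because $e$ is symmetric and traceless,
\[
c^{ab}\xi_b=D_c\big(\epsilon^{acd}fe_d{}^b\xi_b\big)-fe^{ab}w_b\,.
\]
For $a=t$ the total derivative integrates to zero on the sphere, so that last
term may be replaced by $c^{ab}\xi_b$. Since $z$ decreases outwards, the flux
in (\ref{charge}) is that of $F^{zt}$. Collecting everything,
\begin{equation}
Q(\xi)=\oint_{S^2}d\Omega\;\cT^{tb}\xi_b\,.
\label{Qboundary}
\end{equation}

Let us summarize. {\it For every solution obeying (\ref{FG}) and
(\ref{thetafall}), the ten charges are finite, are given by (\ref{Qboundary}),
and are independent of time.} The last statement holds because $\cT$ is
conserved and traceless. It does not require $\xi$ to preserve $\theta$. If
$f=0$, and in particular for $\theta=t/\mu$, all ten charges equal their
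Einstein values. This settles the case left open in \cite{tekin}.

As a check on (\ref{stress}), take a flat boundary, $f=\lambda x$, and a
constant null $e_{ab}$ transverse to the $x$ direction. Then
$8\pi G\,\cT=(1\pm2\lambda/\ell)e$. This degenerates at $|\lambda|=\ell/2$,
which is the coupling at which AdS waves develop a logarithm \cite{mm}; see
also \cite{agh}.

\bigskip
{\bf Black holes with negative energy}

Now take the spacelike coupling that was considered in flat space in
\cite{kmt},
\begin{equation}
\theta=\lambda\,r\cos\vartheta=\lambda x^3\,,\qquad f=\lambda\cos\vartheta\,.
\label{spacelike}
\end{equation}
It is static and axisymmetric, so $E$ and $J$ belong to true symmetries of the
action. It satisfies (\ref{linear}), because $x^3$ is an ambient coordinate of
AdS.

Suppose $D^be_{ab}=0$, which by (\ref{Gfall}) is true for Einstein metrics.
Then the $Y$ term in (\ref{shift}) vanishes. Indeed
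$\cG_L{}^\mu{}_\nu=O(z^4)$, and among the products $v_\sigma\xi_\nu$ in
(\ref{Y}) only $v_z\xi_a$ is as large as $z^{-4}$. In $Y^{tz}$ it multiplies
$\cG_L{}^z{}_b$, which is now $O(z^5)$.

In the Cartesian coordinates built from $(r,\vartheta,\phi)$ we have
$\sqrt{-\bar g}=1$. The one-forms of $-\partial_t$ and $\partial_\phi$ are
$(1+r^2)dt$ and $x^1dx^2-x^2dx^1$. From (\ref{Xi}), $\frac12\Xi$ equals
$-\lambda\partial_\phi$ and $\lambda\partial_t$ respectively. Therefore
\begin{equation}
E=E_E-\frac{\lambda}{\ell^2}J_E\,,\qquad J=J_E-\lambda E_E\,.
\label{mix}
\end{equation}
This is the mixing known from TMG \cite{mcl,lss}, now in four dimensions.

The AdS-Schwarzschild metric, with $-g_{tt}=1/g_{rr}=1+r^2-2GM/r$, solves
(\ref{eom}) whenever
\begin{equation}
\theta=A(t,r)+rB(\vartheta,\phi)\,.
\label{family}
\end{equation}
For $\Lambda=0$ this was found in \cite{gy}, and the argument extends. On an
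Einstein metric
$C^{\mu\nu}=-\nabla_\alpha\nabla_\beta\theta\,\dW^{\mu\alpha\nu\beta}$. The
tensor $\dW$ is invariant under rotations and odd under reflections. Each of
its nonzero components thus has exactly two sphere indices $A,B$ and is
antisymmetric in them. Since $C^{\mu\nu}$ and the Hessian are symmetric, only
the mixed components
$\nabla_m\nabla_A\theta=r\,\partial_m(r^{-1}\partial_A\theta)$, $m=t,r$, can
contribute. They vanish for (\ref{family}).

For this metric $r=1/z-z/4+GMz^2/3+\dots$, which gives $e_{tt}=2GM$,
$e_{tA}=0$ and $e_{AB}=GMq_{AB}$. The only nonzero Einstein charge is $E_E=M$.
Equivalently,
\begin{equation}
Q_E(\xi)=M\,\bar g(u,\xi)\,,
\label{particle}
\end{equation}
where $u$ is the unit tangent of the background geodesic $r=0$. With the
coupling (\ref{spacelike}), the static black hole thus has $E=M$ and
$J=-\lambda M$. [Directly from (\ref{stress}), $\curl e=0$ and
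$\cT^{t\phi}=-3\lambda M/8\pi$, and (\ref{Qboundary}) gives the same $J$.]

The $SO(2,2)$ subgroup of background isometries that fixes $x^3$ preserves
$\theta$, the orientation and the boundary conditions. It therefore maps exact
solutions to exact solutions of the same theory. It acts at infinity, so it
changes the charges, as a boost does in flat space. It is transitive on the
timelike geodesics of the equatorial AdS$_3$. In particular it maps $r=0$ to
the circular geodesic of any radius $R$, whose unit tangent is
$u=\partial_t+\partial_\phi$. Equation (\ref{particle}) is covariant, so the
image of the black hole has $E_E=M(1+R^2)$ and $J_E=MR^2$. From (\ref{mix}),
\begin{equation}
E=M+M\Big(1-\frac{\lambda}{\ell}\Big)\frac{R^2}{\ell^2}\,,\qquad
J=-\lambda M+M\Big(1-\frac{\lambda}{\ell}\Big)\frac{R^2}{\ell}\,.
\label{negative}
\end{equation}
For $\lambda<0$ one uses the opposite sense of revolution.

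We conclude that {\it for $|\lambda|>\ell$ the energy is unbounded below on
exact vacuum black holes of any fixed horizon area.} These solutions have
$M>0$, and both the metric and $\theta$ are regular on and outside the
horizon. The threshold is sharp among the solutions that the theory shares
with GR and that obey the GR bound $\ell E_E\geq|J_E|$ \cite{ghw}. For those,
(\ref{mix}) gives $E\geq(1-|\lambda|/\ell)E_E\geq0$ when
$|\lambda|\leq\ell$. At $\lambda=\ell$ the combination $\ell E+J$ vanishes on
all of them, as at the chiral point of TMG \cite{lss}.

\bigskip
{\bf Angular momentum of stationary solutions in AdS}

We return to general solutions, which need not be Einstein metrics. Write
$e^{tt}=\rho$, $e^{tA}=j^A$ and $e^{AB}=p^{AB}$, so that $p^A{}_A=\rho$. Assume
\begin{equation}
\partial_te_{ab}=0\,,\qquad
\rho\,q_{AB}+p_{AB}\ \mbox{ is positive definite.}
\label{hyp}
\end{equation}
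The first condition holds for stationary metrics. The second follows if
$e_{ab}k^ak^b>0$ for all null $k$, by adding two opposite spatial directions.
Both are satisfied by Kerr-AdS asymptotics with positive mass, for which $e$
is a conformal perfect fluid of positive pressure. Let $\theta$ be either
(\ref{spacelike}) with $\lambda\neq0$, or any function with $f=0$ and $v\neq0$
near the boundary. We will show that $j^A=0$.

The first step is to prove that $V_a\equiv D^be_{ab}$ vanishes. For $f=0$ this
is (\ref{stress}). For (\ref{spacelike}), work on one open hemisphere and put
$\Omega=1/|\cos\vartheta|$. Then $\tilde\gamma=\Omega^2\gamma$ is AdS$_3$, and
$\Omega f=\pm\lambda$ is constant. For symmetric traceless $u_{ab}$, the
change of connection gives
\[
\tilde D^b(\Omega^{-1}u_{ab})=\Omega^{-3}D^bu_{ab}\,,\qquad
\big(\widetilde{\curl}\,(\Omega u)\big)_{ab}=(\curl u)_{ab}\,.
\]
Where $f\neq0$ we can write $8\pi G\,\cT=e+f^{-1}\curl(f^2e)$. With
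$\tilde e_{ab}=\Omega^{-1}e_{ab}$ this becomes
$8\pi G\,\Omega^{-1}\cT_{ab}=(\tilde e\pm\lambda\,\widetilde{\curl}\,
\tilde e)_{ab}$. On a space of constant curvature (\ref{comm}) vanishes, and
$D_a(\curl u)^{ab}=\frac12\epsilon^{bcd}D_cD^au_{ad}$. So (\ref{stress}) says
that $\tilde V_a=\Omega^{-3}V_a$ obeys
\begin{equation}
\tilde V^a\pm\frac\lambda2\,\tilde\epsilon^{acd}\partial_c\tilde V_d=0\,.
\label{selfdual}
\end{equation}
Iterating gives the Proca equation with mass $2/|\lambda|$. For a time
independent field its $t$ component is
\[
D^A\big(\Omega^{-1}\partial_A\tilde V_t\big)
=\frac{4}{\lambda^2}\,\Omega\,\tilde V_t\,.
\]
As in Bekenstein's no-hair argument \cite{bek}, multiply by $\tilde V_t$ and
integrate over the hemisphere. There is no boundary term, since
$\tilde V_t=O(\cos^3\vartheta)$. The two sides have opposite signs, so
$\tilde V_t=0$. The angular components of (\ref{selfdual}) then give
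$\tilde V^A=0$. By continuity $V_a=0$ on the whole sphere.

The second step uses the constraint (\ref{pont}). Splitting the Weyl tensor
with respect to $\partial_z$ and using (\ref{weyl}),
\[
{}^*\hat W^{\mu\nu\alpha\beta}\hat W_{\mu\nu\alpha\beta}
=16\,{}^*\hat W^{azbz}\hat W_{azbz}=16z^3e^{ab}(\curl e)_{ab}+O(z^4)\,.
\]
Hence $e^{ab}(\curl e)_{ab}=0$. For time independent $e$, with
$\epsilon^{AB}=\epsilon^{tAB}$, this reads
\begin{equation}
\epsilon^{AB}\big(\rho D_Aj_B-j^CD_Ap_{BC}+j_AD_B\rho
-p_A{}^CD_Bj_C\big)=0\,.
\label{helicity}
\end{equation}
The first step gave $D_Aj^A=0$ and $D^Bp_{AB}=0$. On the sphere the former
implies $j_B=\epsilon^C{}_BD_C\chi$ for a globally defined function $\chi$. We
also have the two dimensional identities
\[
\epsilon^{AB}D_Ap_{BC}=\epsilon^A{}_C(D_A\rho-D^Bp_{AB})\,,\qquad
\epsilon^{AC}\epsilon^{BD}p_{CD}=\rho\,q^{AB}-p^{AB}\,.
\]
With these, (\ref{helicity}) becomes
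\begin{equation}
(2\rho\,q^{AB}-p^{AB})D_AD_B\chi-2D^A\rho\,D_A\chi=0\,.
\label{elliptic}
\end{equation}
If $p_1,p_2$ are the eigenvalues of $p$, the leading matrix has eigenvalues
$\rho+p_2$ and $\rho+p_1$, which are positive by (\ref{hyp}). So
(\ref{elliptic}) is a linear elliptic equation for $\chi$ with no
undifferentiated term. By Hopf's strong maximum principle \cite{gt}, a
solution of such an equation that attains an interior maximum on a connected
domain is constant. The sphere is compact, so $\chi$ is constant and $j^A=0$.

Thus $J_E=0$ about every axis. Also $3\rho=(\rho+p_1)+(\rho+p_2)>0$. From
(\ref{Qboundary}) and (\ref{mix}), {\it every solution obeying (\ref{hyp})
has $E=E_E>0$ and}
\begin{equation}
J=0\quad\mbox{for }\theta=t/\mu\,,\qquad\quad
J=-\lambda E\quad\mbox{for }\theta=\lambda r\cos\vartheta\,.
\label{lockads}
\end{equation}
In particular, neither theory has a solution with Kerr-AdS asymptotics,
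positive mass and nonzero rotation parameter. Nothing was assumed about the
interior, so this covers stars as well as black holes.

\bigskip
{\bf Angular momentum in flat space}

Let $\Lambda=0$ and $\theta=v_\sigma x^\sigma$, with constant $v\neq0$. For
translations $\Xi=0$. For the rotation about the $x^k$ axis, (\ref{Xi}) gives
$\frac12\Xi=v_k\partial_t-v_0\partial_k$. If $\cG_L=o(r^{-3})$, the $Y$ term in
(\ref{shift}) drops out. The energy $E$ and the momentum $P_k=Q(\partial_k)$
then keep their Einstein values, while
\begin{equation}
J_k=J_{E\,k}-v_kE-v_0P_k\,.
\label{flatJ}
\end{equation}
For $\theta=t/\mu$ the correction is $-P_k/\mu$. This term is missing from the
flat space formula of \cite{tekin}, and it does occur. A boosted Schwarzschild
black hole is an exact solution, since $t/\mu$ has the form (\ref{family}) in
its rest frame. It carries $\vec J=-\vec P/\mu$.

Finally, suppose that on one slice $t={\rm const}$ a solution has the form
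\begin{equation}
g=g_{\rm S}+s\,,\qquad \partial^ks_{\mu\nu}=o(r^{-3/2-k})\,,\quad k=0,1,2,
\label{strong}
\end{equation}
where $g_{\rm S}$ is the Schwarzschild metric with $M\neq0$ and $\partial$ is
any spacetime derivative. This is the rate of the strongly asymptotically flat
data of \cite{ck}. It allows the Kerr falloff $s=O(r^{-2})$ and involves no
symmetry. It gives $E=M$, $P_k=0$ and $\cG_L=o(r^{-7/2})$.

Put $n^i=x^i/r$ and
$K_{ij}=\frac12(\partial_0s_{ij}-\partial_is_{0j}-\partial_js_{0i})$, so that
$R^L_{kli0}(s)=2\partial_{[k}K_{l]i}$. The Pontryagin density of $g_{\rm S}$
vanishes. Its Weyl tensor is purely electric, with leading part
$GM(\delta_{ij}-3n_in_j)/r^3$. Terms quadratic in the curvature of $s$ are
$o(r^{-7})$, and so are the corrections to the leading cross term. Hence, with
a nonzero numerical constant $\kappa$,
\[
\dW^{\mu\nu\alpha\beta}W_{\mu\nu\alpha\beta}
=\kappa\,\frac{GM}{r^3}\,{\cal B}+o(r^{-7})\,,\qquad
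{\cal B}\equiv n^in^j\epsilon_{jkl}\,\partial_kK_{li}\,.
\]
The constraint (\ref{pont}) therefore gives ${\cal B}=o(r^{-4})$.

On the other hand $\cG_L^{0j}\propto\partial_i(K_{ij}-\delta_{ij}K_{kk})$, so
$J_E$ is proportional to the limit of $\oint K_{ij}n^i\xi^jdA$. Since $K$ is
symmetric, ${\cal B}$ is the normal component of the curl of the vector
$K_{li}n^i$. For $\xi=\partial_\phi$, an integration by parts on the sphere of
radius $r$ yields
\[
\oint K_{ij}n^i\xi^j\,dA=r\oint x^3\,{\cal B}\,dA=o(1)\,.
\]
The other axes are treated in the same way. So $\vec J_E=0$, and {\it every
solution obeying (\ref{strong}) has}
\begin{equation}
J_k=-M\,v_k\,.
\label{lockflat}
\end{equation}
For $\theta=t/\mu$ the angular momentum vanishes. Within (\ref{strong}),
giving up stationarity or axisymmetry, as proposed in \cite{gy}, cannot
produce a Kerr type solution.

\section{Conclusions}

Writing the CS term through the Weyl tensor gave one gauge invariant surface
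integral for all Killing charges and all coupling functions. This completes
the construction of \cite{tekin} and corrects its angular momentum in flat
space. In AdS the charges come from the boundary tensor (\ref{stress}), and
they can differ from Einstein's only when $\theta$ grows linearly. For
$\theta=\lambda r\cos\vartheta$ the mass and angular momentum mix as in TMG,
and no positive energy theorem can hold when $|\lambda|>\ell$. The Pontryagin
constraint removes the angular momentum as a free parameter, both for
stationary AdS solutions obeying (\ref{hyp}) and for strongly asymptotically
flat ones.

These results depend on the stated falloff conditions. They do not cover
logarithmic AdS waves \cite{mm}, or oscillating tails such as those found in
the linearized theory in \cite{seck}. The restrictions on rotation use
(\ref{pont}), so they do not apply when $\theta$ has a kinetic term. We have
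not decided whether non-Einstein solutions can have negative energy when
$\theta=t/\mu$ or $|\lambda|\leq\ell$.

\end{document}
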